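\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\tz}{\tilde z}
\newcommand{\tr}{\tilde\rho}
\title[Nonexistence of a real-analytic integral]{Nonexistence of a real-analytic integral for non-Kerr vacuum metrics with an ergosurface and for Zipoy--Voorhees metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} We prove that Kerr is the only reflection-symmetric, asymptotically flat, stationary axisymmetric vacuum metric with an accessible ergosurface whose timelike geodesics have an additional real-analytic integral. Near a rotating Kerr metric the same holds without reflection symmetry, and for smooth nowhere flat integrals. The Zipoy--Voorhees metrics with $\delta\ge\frac23$, $\delta\ne1$, are shown to have chaotic bound geodesics.

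\section{Introduction and the results}

This paper concerns Ricci-flat metrics with a stationary and an axial Killing field. Where $\partial_t$ is timelike, they have the form
\begin{equation}\label{g}
g=-f(dt-\omega\,d\phi)^2+f^{-1}\bigl(e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\bigr).
\end{equation}
The Kerr metric is one example. Another is the Zipoy--Voorhees family \cite{Z,V}, for which $\omega=0$ and, with $x>1$ and $|y|<1$,
\begin{equation}\label{ZV}
f=\Bigl(\frac{x-1}{x+1}\Bigr)^{\delta},\quad e^{2\gamma}=\Bigl(\frac{x^2-1}{x^2-y^2}\Bigr)^{\delta^2},\quad \rho^2=(x^2-1)(1-y^2),\quad z=xy .
\end{equation}
The value $\delta=1$ gives the Schwarzschild metric.

Geodesics conserve $E=-p_t$, $L=p_\phi$ and $\mu^2=-g^{ij}p_ip_j$. By an {\it integral} we mean a function $K$ on an open part of the future mass shell $\mu=1$ that is independent of $t,\phi$ and constant along geodesics. We extend it homogeneously with degree $0$. It is {\it additional} if $dK\wedge dE\wedge dL\ne0$ on a dense set. A smooth integral is {\it nowhere flat} if this form does not vanish to infinite order at any point. Additional real-analytic integrals, such as Carter's constant for Kerr \cite{C}, are nowhere flat.

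Brink's numerical experiments \cite{B} suggested that many metrics \eqref{g} have an additional integral. For \eqref{ZV} with $\delta=2$, Kruglikov and Matveev \cite{KM} excluded polynomial integrals of degree $\le6$, and Vollmer \cite{V2} reached degree $11$. Maciejewski, Przybylska and Stachowiak \cite{MPS} excluded integrals meromorphic on the complexified phase space for $\delta=2$ and $\delta=\frac12$. Lukes-Gerakopoulos \cite{LG} observed chaos numerically. Results for general static metrics concern degrees $2$ and $3$ \cite{Ko,V1}. The prevailing conjecture, formulated by Markakis \cite{Ma}, is that integrability singles out Kerr. It underlies a proposed gravitational-wave test of the Kerr geometry \cite{ALC}.

The theorems just quoted do not decide whether the real timelike motion is integrable, because a real-analytic integral need not extend to any prescribed complex domain. We treat such integrals, and we allow arbitrary multipole moments.

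Off the axis, $g$ is the sum of an analytic Riemannian metric on a surface (the {\it orbit space}) and a Lorentzian metric on the $(t,\phi)$-planes. Let $\chi$ be the twist potential, put $R^2=\rho^2+z^2$, and let
$$X_1=(1-f^2-\chi^2)/(2f),\qquad X_2=\chi/f .$$
We call $g$ {\it asymptotically flat} if, for large $R$, the functions $\gamma,\omega$ vanish on the axis and $RX_1$, $RX_2$ are convergent power series in $\rho^2/R^4$ and $z/R^2$, with constant terms $2M>0$ and $0$. This is the usual convergent multipole expansion, cf.\ \cite{BS}. We choose the origin of $z$ so that $RX_1$ has no term linear in $z/R^2$.

Suppose that $g$ is invariant under $z\mapsto-z$. We say that it has an {\it accessible ergosurface} if two conditions hold:
\begin{itemize}
\item the equatorial ray continues in the orbit space from infinity to a first zero of $g_{tt}$, and this zero is simple;
\item some equatorial geodesic with $E=\mu$ falls from infinity and crosses this zero with nonzero radial velocity.
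\end{itemize}
Every rotating Kerr metric qualifies (take $L=0$). No horizon is assumed, and there may be matter or singularities away from the equatorial ray and from infinity.

\begin{theorem}\label{T1}
Let $g$ be a reflection-symmetric asymptotically flat vacuum metric \eqref{g} with an accessible ergosurface. Suppose that, for some $E_0<1$, there is an additional real-analytic integral on a neighborhood of the set of equatorial unit momenta outside the ergosurface with $E_0<E<1$. Then $g$ coincides near infinity with a Kerr metric.
\end{theorem}

The next theorem is local, in the spirit of the local Birkhoff conjecture for billiards \cite{KS}. Fix a rotating Kerr metric $g_0$ and a retrograde equatorial geodesic, with $E/\mu<1$ close to $1$, that is homoclinic to a circular orbit. Fix a neighborhood $\mathcal U$ of its closure, modulo $t$ and $\phi$. Closeness to $g_0$ will mean uniform closeness of $RX_1,RX_2$ on a fixed complex polydisc at infinity, and of the metric coefficients on a fixed complex neighborhood of the equatorial segment joining that region to the ergosurface.

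\begin{theorem}\label{T2}
Let $g$ be an asymptotically flat vacuum metric \eqref{g}, not necessarily reflection-symmetric, that is sufficiently close to $g_0$. If $g$ has a nowhere flat $C^\infty$ integral on $\mathcal U$, then it coincides near infinity with a Kerr metric.
\end{theorem}

The metrics \eqref{ZV} have no ergosurface. For them we prove chaos directly.

\begin{theorem}\label{T3}
Let $\delta\ge\frac23$, $\delta\ne1$. Arbitrarily near the marginally stable circular orbit $x=3\delta+\sqrt{5\delta^2-1}$, the timelike geodesic flow of \eqref{ZV}, reduced by $\partial_t$ and $\partial_\phi$, has hyperbolic periodic orbits with transverse homoclinic orbits. Hence it has Smale horseshoes, and it has no additional real-analytic integral in any neighborhood of that circular orbit.
\end{theorem}

\section{Nonexistence of the integrals}

\subsection{The idea of the proof}\label{idea}
For fixed $\lambda=(E,L,\mu^2)$, geodesics project to trajectories of a system on the orbit space:
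\begin{equation}\label{red}
|p|^2=V_\lambda:=\rho^{-2}\bigl(g_{\phi\phi}E^2+2g_{t\phi}EL+g_{tt}L^2\bigr)-\mu^2,\qquad \rho^2=g_{t\phi}^2-g_{tt}g_{\phi\phi}.
\end{equation}
It is reversed by $\iota:p\mapsto-p$. By homogeneity we may normalize $E=1$ or $L=1$. Following Ziglin \cite{Zi}, we study holonomy along complex trajectories. We do so near
$$\lambda_*=(0,1,0),$$
which is the limit of distant bound orbits.

Let $u=1/R$ and fix a small $u_*>0$. Let $\Sigma$ be the section $u=u_*$ of the complexified level \eqref{red}, near the equator, with one choice of sign for $p_u$. The polar angle and its momentum are canonical coordinates on $\Sigma$, independent of $\lambda$. For $\lambda$ near $\lambda_*$, following trajectories around the circle $|u|=u_*$ defines a symplectic map $T_\lambda$ of $\Sigma$, holomorphic in $\lambda$. For a distant bound equatorial orbit this circle encloses both radial turning points, so $T_\lambda$ is conjugate to its Poincar\'e map. In \S\ref{hol} we mark a point $o\in\Sigma$; in the reflection-symmetric case it is the equatorial trajectory.

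\begin{proposition}\label{P}
Let $g$ be an asymptotically flat vacuum metric \eqref{g}. Suppose that there are antisymplectic involutions $\sigma_\lambda$, defined near $o$ and holomorphic in $\lambda$ near $\lambda_*$, such that $\sigma_{\lambda_*}(o)=o$ and
\begin{equation}\label{rev}
\sigma_\lambda T_\lambda\sigma_\lambda=T_\lambda^{-1}.
\end{equation}
Then $g$ coincides near infinity with a Kerr metric.
\end{proposition}

The involution comes from a third turning point, behind the centrifugal barrier. Since $V_{\lambda_*}=g_{tt}/\rho^2$, this point tends to the ergosurface as $\lambda\to\lambda_*$, and reflection in it stays holomorphic. An integral forces \eqref{rev} for real bound orbits (\S\S\ref{pr1}, \ref{pr2}). We then use \eqref{rev} at the unphysical parameters $\mu^2=5E^2$, where the leading relativistic precession vanishes. This gives three ordinary differential equations whose only solution is Kerr (\S\S\ref{hol}--\ref{det}).

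\subsection{The holonomy around infinity}\label{hol}
Until \S\ref{pr1} we put $L=1$ and $q=5E^2-\mu^2$. We give $E$ order $1$ and $\mu^2$ order $2$, and write $O(\e^n)$ for terms of order at least $n$.

{\it The metric.} Put $w=z+i\rho$ and $v=z-i\rho$. Let $X=(X_0,X_1,X_2)$, where $X_0=(1+X_1^2+X_2^2)^{1/2}$, so that $1/f=X_0+X_1$. With the scalar product of signature $(-,+,+)$, the vacuum equations are
\begin{equation}\label{vac}
X_{wv}+\frac{X_w-X_v}{2(v-w)}=\langle X_w,X_v\rangle X,\quad
\gamma_w=\frac{w-v}4\langle X_w,X_w\rangle,\quad \omega_w=\frac{v-w}{2f^2}\chi_w,
\end{equation}
together with those obtained by exchanging $w$ and $v$. They show that $\gamma$ is a convergent power series in $1/w,1/v$. They also show that $u\omega$ is a convergent even power series in $w^{-1/2},v^{-1/2}$, vanishing to order $4$.

We expand at $v=\tau^2=\infty$ with $w$ fixed; compare the encoding of multipoles in \cite{BH}. Define functions $A,B,\alpha,\beta$ of $w$ by
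$$X_1=A\tau^{-1}+(\alpha+\tfrac12wA)\tau^{-3}+\dots,\qquad X_2=B\tau^{-1}+(\beta+\tfrac12wB)\tau^{-3}+\dots$$
All coefficients are series in half-odd powers of $w$. The first equation \eqref{vac} gives the derivative of each coefficient in terms of the preceding ones. Hence $A$ and $B$ determine the metric.

Let $\gamma_0=\gamma|_{v=\infty}=O(w^{-2})$. Define $\xi=w+O(1/w)$ by $d\xi=e^{2\gamma_0}dw$, and let a prime denote $d/d\xi$. With $S=A^2+B^2$ and $U=A\alpha+B\beta$, equations \eqref{vac} give
\begin{align*}
1/f&=1+A\tau^{-1}+\tfrac12S\tau^{-2}+(\alpha+\tfrac12wA)\tau^{-3}+(U+\tfrac12wS-\tfrac18S^2)\tau^{-4}+\dots,\\
e^{2(\gamma-\gamma_0)}&=1-\tfrac18S\tau^{-2}+\bigl(\tfrac9{128}S^2-\tfrac18(3U+wS)\bigr)\tau^{-4}+\dots,\\
2\omega&=B\tau+\Omega+\bigl(\tfrac12(S-w)B-3\beta\bigr)\tau^{-1}+\dots,
\end{align*}
where
\begin{equation}\label{aux}
\alpha'=\tfrac14A(S'-w'),\quad \beta'=\tfrac14B(S'-w'),\quad \Omega'=AB'-A'B,\quad w''=\tfrac12(A'^2+B'^2).
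\end{equation}
The functions $\Omega$ and $w'-1$ vanish at infinity. Moreover,
\begin{equation}\label{ser}
A=2M\sum_{n\ge0}a_n\xi^{-n-1/2},\quad B=2M\sum_{n\ge0}b_n\xi^{-n-1/2},\quad a_0=1,\ a_1=b_0=0 .
\end{equation}
The coefficients are real, and $2Mb_1$ is the angular momentum up to sign.

{\it The trajectories at $\lambda_*$.} Put $(\tr,\tz)=(\rho,z)/R^2$. The canonical substitution $\varsigma=\tr^2$, $p_{\tr}=2\tr\,p_\varsigma+i/\tr$ turns \eqref{red} into
$$4\varsigma p_\varsigma^2+4ip_\varsigma+p_{\tz}^2+\frac{e^{2\gamma}(1-\omega E)^2-1}{\varsigma}=\frac{e^{2\gamma}}{u^4}\Bigl(\frac{E^2}{f^2}-\frac{\mu^2}f\Bigr),\qquad u^2=\varsigma+\tz^2 .$$
For $u\ne0$ this equation is holomorphic, including on the axis. At $\lambda_*$ it is also holomorphic at $\varsigma=\tz=0$, where $\dot\varsigma=4i$.

Let $o$ be the trajectory through $\varsigma=\tz=p_{\tz}=0$; this fixes the sign of $p_u$ on $\Sigma$. On nearby trajectories $u^2$ is a regular parameter for $|u|\le u_*$, so $T_{\lambda_*}=\mathrm{id}$. The values of $(\tz,p_{\tz})$ at $u=0$ are holomorphic coordinates on $\Sigma$ near $o$.

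Suppose that $\tz\ne0$ at $u=0$. Choose the branch of $\tr$ so that $v=\infty$ there. At this point
$$W:=1/w=2\tz,\qquad Wp_W=i+\tz p_{\tz}+O(\tz^2).$$
Let $p$ be the momentum conjugate to $\xi$. Evaluating at $u=0$, we regard functions of $(\xi,p)$ as functions on $\Sigma$. Then
\begin{equation}\label{Theta}
\Theta:=S/p=4iM^2\bigl(1+i\tz p_{\tz}+O(\tz^2)\bigr)=\Theta(o)+WY,
\end{equation}
where $(W,Y)$ are holomorphic coordinates centered at $o$. On a trajectory with $W\ne0$, the circle $|u|=u_*$ shrinks to a small circle, which is a large loop traversed once in the $\tau$-plane. We use this loop to compute $T_\lambda$.

{\it Averaging.} With $\log\tau$ as time, the variables $(\xi,p)$ evolve with the Hamiltonian $\sum_{j\le2}H_j\tau^j$, where $H_j=-n_j/(2p)$ and
$$\sum_j n_j\tau^j=\tau^2e^{2(\gamma-\gamma_0)}\Bigl(\frac{E^2}{f^2}-\frac{\mu^2}f+\frac{4(1-\omega E)^2}{(\tau^2-w)^2}\Bigr).$$
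The expansions above give
\begin{gather*}
n_2=E^2-\mu^2,\qquad n_1=(2E^2-\mu^2)A,\qquad n_0=\tfrac38qS,\qquad n_{-1}=-4EB+O(\e^2),\\
n_{-2}=4-4E\Omega+O(\e^2),\qquad n_{-3}=O(\e),\qquad n_{-4}=8w-\tfrac12S+O(\e).
\end{gather*}
For $q=0$, the coefficients of $E^2$ in $n_{-1}$ and $n_{-2}$ are respectively
$$-3\alpha-\tfrac32wA+\tfrac{11}8AS+2B\Omega,\qquad \tfrac12A\alpha-\tfrac{15}2B\beta+\Omega^2+SB^2+\tfrac{13}{32}S^2 .$$

The flow of $\sum_{j<0}H_j\tau^j$, started at $\tau=\infty$, is holomorphic in $1/\tau$. It pulls a function $F$ back to $\sum\tau^{-n}P_nF$, where $P_0=1$ and $-nP_nF=\sum_{j>0}P_{n-j}\{F,H_{-j}\}$. Here $\{F,G\}=F_\xi G_p-F_pG_\xi$. Using this flow as a change of variables leaves the Hamiltonian
$$\sum_jG_j\tau^j=\sum_n\tau^{-n}P_n(H_0+H_1\tau+H_2\tau^2)=O(\e^2).$$
Two averaging steps reduce it to $G_0-\sum_{j>0}\{G_j,G_{-j}\}/j+O(\e^6)$. Since $\{H_2,H_{-2}\}=O(\e^3)$, the result is, modulo $O(\e^5)$,
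\begin{multline*}
\mathcal H=H_0-\{H_1,H_{-1}\}-\tfrac12\{H_2,H_{-2}\}+\tfrac12\{H_{-1},\{H_{-1},H_2\}\}\\
+\tfrac12\{H_1,\{H_1,H_{-2}\}\}+\tfrac18\{H_2,\{H_2,H_{-4}\}\}+\tfrac14\{H_2,\{H_0,H_{-2}\}\}.
\end{multline*}
Modulo $q\,O(\e^2)+O(\e^5)$, this equals
$$-\frac{n_0}{2p}-\frac{n_1n_{-1}'-n_1'n_{-1}+\frac12n_2n_{-2}'}{4p^3}
-\frac{2D(n_1)+\frac12n_2D(n_{-1})+\frac18n_2^2n_{-4}''}{8p^5},$$
where $D(F)=3F'^2-FF''$. We now substitute the $n_j$ and use \eqref{aux} and the identity $SB'=A\Omega'+\frac12BS'$. We obtain
\begin{equation}\label{H}
\mathcal H=-\frac{3q}{16}\Theta+\frac{E(5E^2-3\mu^2)}{2}\,\frac{F_1}{p^3}-\frac{5E^4}4\Bigl(\frac{F_2}{p^5}+\frac{F_3}{p^3}\Bigr)+q\,O(\e^2)+O(\e^5),
\end{equation}
with
\begin{align*}
F_1&=AB'-A'B,\qquad\qquad F_2=2D(A)-3D(B),\\
F_3&=-2A'\alpha+3B'\beta+\tfrac14(2A^2-3B^2)w'-\tfrac38(2A^2+B^2)S'-2(\Omega+AB)\Omega'.
\end{align*}

Because $T_{\lambda_*}=\mathrm{id}$, the map $T_\lambda$ is the time-$2\pi i$ map of a formal series $\mathcal F$ in $(E,\mu^2)$. Its coefficients are holomorphic in a full neighborhood of $o$ and unique up to constants. On a small open set where $W\ne0$, and with a suitable orientation of the loop, we have shown that
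\begin{equation}\label{F}
\mathcal F=\mathcal H\circ\Psi_\lambda+\mathrm{const}+O(\e^5).
\end{equation}
Here $\Psi_\lambda$ is holomorphic in $\lambda$, and $\Psi_{\lambda_*}$ is the evaluation at $u=0$ used in \eqref{Theta}.

\subsection{Three differential equations}
Put $e_{ij}=2a_ia_j-3b_ib_j$. By \eqref{aux} and \eqref{ser},
\begin{equation}\label{Fs}
\begin{gathered}
F_1=4M^2\sum(i-j)a_ib_j\,\xi^{-i-j-2},\quad
F_2=4M^2\sum\Bigl(3ij-\tbinom i2-\tbinom j2\Bigr)e_{ij}\,\xi^{-i-j-3},\\
F_3=M^2\sum\frac{2(i+j)}{2j-1}\,e_{ij}\,\xi^{-i-j-1}+M^4F_4 .
\end{gathered}
\end{equation}
The term $M^4F_4=O(\xi^{-3})$ collects everything of degree four in $(A,B)$. Consequently $F_1/S^3$, $F_2/S^5$ and $F_3/S^3$ are holomorphic in $W$ at $0$. The terms displayed in \eqref{H} are therefore holomorphic functions of $(W,\Theta)$.

Assume the hypotheses of Proposition \ref{P}, and write $\sigma_*=\sigma_{\lambda_*}$. By \eqref{rev}, the difference $\mathcal F\circ\sigma_\lambda-\mathcal F$ is constant on $\Sigma$. It vanishes because $\sigma_\lambda$ is an involution. In order $2$ this says that $\Theta\circ\sigma_*=\Theta$.

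\begin{lemma}\label{one}
A $\sigma_*$-invariant holomorphic function of $(W,\Theta)$ depends only on $\Theta$.
\end{lemma}

\begin{proof}
The differential of $\sigma_*$ at $o$ preserves $WY$ and has determinant $-1$, so it interchanges the axes. Subtract from the function its restriction to $W=0$, as a function of $\Theta$. If the remainder is nonzero, its lowest homogeneous part consists of monomials $W^jY^k$ with $j>k$. Such a polynomial is not invariant.
\end{proof}

For $q=0$, order $3$ shows that $F_1/p^3$ is $\sigma_*$-invariant. By the lemma, $F_1/S^3$ is constant. So the third-order term of \eqref{H} is $c(\lambda)\Theta^3$ for all $q$.

Write $\Theta\circ\Psi_\lambda=\Theta+E\Theta_1+O(\e^2)$. The third-order part of \eqref{F} shows that $\Theta_1$ extends holomorphically to a neighborhood of $o$. Invariance of $\mathcal F$ in order $3$ then says that $\Theta+E\Theta_1$ is $\sigma_\lambda$-invariant modulo $O(\e^2)$. For $q=0$ we have
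$$\mathcal F=c(\lambda)(\Theta+E\Theta_1)^3-\tfrac54E^4\bigl(F_2/p^5+F_3/p^3\bigr)+\mathrm{const}+O(\e^5).$$
It follows that $\Theta^5F_2/S^5+\Theta^3F_3/S^3$ is $\sigma_*$-invariant. Applying the lemma again, we conclude that
\begin{equation}\label{ode}
F_1/S^3,\qquad F_2/S^5,\qquad F_3/S^3\qquad\text{are constant.}
\end{equation}

\subsection{Details of the solution}\label{det}
By \eqref{Fs}, the coefficient $b_n$ first enters $F_1/(4M^2)$ with the factor $-n$, and $a_n$ first enters $F_2/(4M^2)$ with the factor $-2n(n-1)$. So the first two conditions \eqref{ode} determine all coefficients from $m=a_2$ and $b=b_1$. The odd $a_n$ and the even $b_n$ vanish, and
\begin{align*}
b_3&=\tfrac13b(7m+3b^2),& a_4&=\tfrac1{24}(60m^2+26mb^2+9b^4),\\
b_5&=\tfrac1{120}b(844m^2+834mb^2+297b^4),& a_6&=\tfrac1{360}(2700m^3+2678m^2b^2+1713mb^4+459b^6).
\end{align*}
Then $S=4M^2\xi^{-1}(1+s_1\xi^{-2}+s_2\xi^{-4}+\dots)$, where $s_1=2m+b^2$ and $s_2=6m^2+\frac{41}6mb^2+\frac{11}4b^4$. Also
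$$w'=1-M^2\Bigl(\frac1{4\xi^2}+\frac{10m+9b^2}{8\xi^4}+\frac{280m^2+470mb^2+195b^4}{48\,\xi^6}+\dots\Bigr).$$
Integrating the remaining equations \eqref{aux}, we find $F_3=\sum(M^2c_n+M^4d_n)\xi^{-2n-3}$ with
\begin{align*}
c_0&=-\tfrac{16}3m-12b^2,& d_0&=14,\\
c_1&=-\tfrac{96}7a_4+\tfrac{16}3m^2-\tfrac{144}5bb_3,& d_1&=\tfrac{788}7m+\tfrac{594}7b^2,\\
c_2&=-\tfrac{240}{11}a_6+\tfrac{80}7ma_4-40bb_5-\tfrac{36}5b_3^2,& d_2&=\tfrac{52132}{77}m^2+\tfrac{76553}{77}mb^2+\tfrac{8535}{22}b^4 .
\end{align*}
The third condition \eqref{ode} requires
$$c_1+M^2d_1=3s_1(c_0+M^2d_0),\qquad c_2+M^2d_2=3(s_2+s_1^2)(c_0+M^2d_0).$$
These two equations factor as
\begin{gather*}
(2m+3b^2)\,(40m+18b^2+375M^2)=0,\\
(2m+3b^2)\,\bigl(4800m^2+4904mb^2+126b^4+5M^2(9896m+5915b^2)\bigr)=0 .
\end{gather*}
Suppose that $2m+3b^2\ne0$. Eliminating $M^2$ gives $1280m^2+1676mb^2+3465b^4=0$. This form in $(m,b^2)$ is positive definite, a contradiction.

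Hence $m=-\frac32b^2$, and at most one metric with given mass and angular momentum satisfies \eqref{ode}. Rotating Kerr metrics satisfy \eqref{ode}, because \S\ref{pr1} applied to Carter's constant verifies the hypotheses of Proposition \ref{P}. The Schwarzschild metric satisfies \eqref{ode} by continuity. This proves Proposition \ref{P}.

As a check on the formulas, the solution is $A+iB=2M(\xi-ia)^{-1/2}$ with $a=2b$. For it,
$$F_1=\frac{-2M^2a}{(\xi^2+a^2)^{3/2}},\qquad F_2=\frac{-3M^2a^2}{(\xi^2+a^2)^{5/2}},\qquad F_3=\frac{14M^4-M^2a^2}{(\xi^2+a^2)^{3/2}} .$$

\subsection{Proof of Theorem \ref{T1}}\label{pr1}
Now put $E=1$. Let $r$ be arclength on the equatorial ray, and let $r_e$ be the position of the ergosurface. Denote by $Q(r;L,\mu)$ the restriction of $V_\lambda$ to the ray. Orient $\phi$ so that $g_{t\phi}(r_e)>0$.

By assumption there is $L_0$ with $Q(r;L_0,1)>0$ for all $r\ge r_e$. As a function of $L$, the potential $Q$ is a concave quadratic for $r>r_e$, and it is increasing for $r=r_e$.

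Take $L$ large, so that $\lambda$ is near $\lambda_*$ after rescaling, and then take $\mu>1$ close to $1$. Then $Q$ has three simple zeros $r_3<r_2<r_1$. The zero $r_3$ is near $r_e$, and $r_2,r_1$ lie in $|u|<u_*$. We may also assume that $Q(r;L_0,\mu)>0$ on $[r_e,r_0]$ for some $r_0\in(r_2,r_1)$. Let $\Lambda$ be a connected open set of such pairs $(L,\mu)$. By concavity, for fixed $\mu$ the zeros of $Q$ with $r_e<r\le r_0$ and $L\ge L_0$ form a connected analytic graph $L=\ell(r)$. Below the graph, $Q>0$.

Transport $\Sigma$ along the equatorial trajectory to the section $p_r=0$ at $r_3$. Let $\sigma_\lambda$ be the map of $\Sigma$ that corresponds to $\iota$. It is an antisymplectic involution fixing $o$. It is holomorphic at $\lambda_*$, because $r_e$ is a simple zero of $g_{tt}$. It remains to prove \eqref{rev}.

The integral $K$ is a root of a quadratic polynomial with coefficients $K+K\circ\iota$ and $K\cdot(K\circ\iota)$. So one of these two functions is additional near the periodic orbits $r_2\le r\le r_1$. We may therefore assume that $K\circ\iota=K$.

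{\it Step 1: $K$ continues through the barriers.} Fix $\mu$. A {\it barrier} is a component of $\{Q<0\}$ in $(r_e,r_0)$. An equatorial trajectory with imaginary momentum crosses it, and $K$ is holomorphic near both ends of this trajectory. Call $L$ {\it good} if, for every barrier, transport by the flow takes the germ of $K$ at one end to its germ at the other end. Values near $L_0$ are good, since they have no barriers.

Suppose that all values in $[L_0,L')$ are good and that $Q(r_0;L',\mu)>0$. The function $Q(\cdot\,;L',\mu)$ has finitely many zeros, possibly multiple. Surround the corresponding phase points by complex neighborhoods on which $K$ is holomorphic. For each barrier of $L'$, choose a compact subarc joining two of these neighborhoods. The statement that transport along this subarc preserves $K$ is an identity between functions holomorphic in the transversal variables and in $L$ near $L'$. It holds for $L<L'$, hence for all $L$ near $L'$. Every barrier of such an $L$ is covered by the chosen subarcs and neighborhoods. So all $L$ near $L'$ are good.

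Thus the values in $\Lambda$ are good. For them, $K$ defines a germ on $(\Sigma,o)$. It is invariant under $T_\lambda$, because $K$ is single-valued along the real periodic orbit. It is invariant under $\sigma_\lambda$, because $K\circ\iota=K$ near $r_3$.

{\it Step 2: $\sigma_\lambda$ reverses $T_\lambda$.} By \eqref{Theta} and \eqref{H}, the multipliers of $T_\lambda$ at $o$ are not constant in $\lambda$. So for almost all parameters in $\Lambda$ they are not roots of unity, and $K$ is nonconstant on $\Sigma$. In formal Birkhoff coordinates, $T_\lambda$ is then the time-one map of a series in $I=y_1y_2$. Every invariant of $T_\lambda$ is a series in $I$. Hence $K-K(o)=J^n$ for some $J=cI+O(I^2)$ with $c\ne0$, and $\sigma_\lambda$ multiplies $J$ by a root of unity.

We claim that $K$ is nonconstant on the fixed curve of $\sigma_\lambda$ for almost all parameters. This curve corresponds to $\{p=0,\ V_\lambda=0\}$ near $r_3$. Consider the Jacobian of the two functions $K|_{p=0}$ and $V_{(1,L,0)}$ on the orbit space. It is analytic in the point and in $L$ near the graph $L=\ell(r)$. At $r_2$, the involution $\iota$ reverses the Poincar\'e map and so interchanges its eigendirections. Therefore $I$, and with it $K$, is nonconstant on the curve $\{p=0,\ V_\lambda=0\}$ at $r_2$. So the Jacobian is not identically zero near $r_2$. Since the graph is connected, it is not identically zero near $r_3$, and the claim follows.

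The root of unity is therefore $1$, and $I\circ\sigma_\lambda=I$. An antisymplectic map preserving $I$ reverses the flow of every function of $I$. So \eqref{rev} holds for almost all parameters in $\Lambda$, and by analyticity for all $\lambda$ near $\lambda_*$. Proposition \ref{P} completes the proof. \qed

\subsection{Proof of Theorem \ref{T2}}\label{pr2}
Keep $E=1$, and regard $\mu^2$ as the Hamiltonian and $L$ as a parameter. The unstable circular orbit of $g_0$ is a saddle-center, and it persists for $g$. By the theorem of Moser and R\"ussmann \cite{Mo,Ru}, there are analytic canonical coordinates near it in which $\mu^2$ is a function of $x_1y_1$, $I=x_2^2+y_2^2$ and $L$. The convergence estimates depend only on the eigenvalues and on a bound for the holomorphic Hamiltonian (see \cite{Gi}). So the domain is uniform for $g$ near $g_0$. The action $I$ is uniquely determined. Hence it is $\iota$-invariant and depends continuously on $g$.

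Transport $I$ along the two halves of the Kerr loop to the section $p_r=0$ at the outer turning point. This gives analytic functions $I^+$ and $I^-$ on a fixed neighborhood. For fixed $(L,\mu)$, each has a nondegenerate minimum $0$ near the equatorial point, and the curve $I^\pm=c$ bounds symplectic area $\pi c$.

Fix a small $c>0$. The stable and unstable manifolds of the periodic orbit $\{x_1=y_1=0,\ I=c\}$ meet the section in the curves $I^\pm=c$. For $g$ close to $g_0$, both curves surround the equatorial point. They bound equal areas, so they intersect at some point $P$.

Expand $K$ in powers of $x_1,y_1$ along $x_1=y_1=0$, and let $\vartheta$ be the angle conjugate to $I$. By induction on $j+k$, the coefficient of $x_1^jy_1^k$ satisfies $\partial_\vartheta K_{jk}=(j-k)CK_{jk}$ with $C$ real and nonzero. By periodicity it vanishes for $j\ne k$ and is independent of $\vartheta$ for $j=k$. So the invariant form $dK\wedge dI\wedge d\mu\wedge dL$ is flat along $x_1=y_1=0$.

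This form is also flat along the stable and unstable manifolds. Indeed, a point at distance $d$ from them flows to within a fixed positive power of $d$ from $x_1=y_1=0$. Meanwhile the derivative of the flow grows at most like a power of $1/d$.

Thus, with differentials taken at fixed $(L,\mu)$, the forms $dK\wedge dI^\pm$ are flat at $P$ in all variables, while $dK$ is not. Formal power series have no zero divisors, so $dI^+\wedge dI^-$ is flat at $P$. Being analytic, it vanishes identically. Comparing areas gives $I^+=I^-$. So $I$ is an $\iota$-invariant analytic integral along the whole loop.

Choose parameters $\lambda_1$, independent of $g$, for which Kerr has a small barrier $(r_3,r_2)$ inside the complex domain of the normal form. Define $T$ and $\sigma$ as before, by a loop around $[r_2,r_1]$ and by reflection at $r_3$. For $\lambda$ near $\lambda_1$ both maps preserve the Morse function $I$. Hence $T$ is the flow of a function of $I$, and \eqref{rev} holds.

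Join $\lambda_1$ to $\lambda_*$ through parameters of non-circular bound retrograde equatorial Kerr orbits. Along this compact path, for $g$ close to $g_0$, the maps $T$ and $\sigma$ are defined on discs of fixed size and are holomorphic in $\lambda$. So \eqref{rev} persists near $\lambda_*$. In order $2$ it shows that $\sigma_{\lambda_*}$ preserves $d\Theta$. The point $\sigma_{\lambda_*}(o)$ is therefore a critical point of $\Theta$ close to $o$. It equals $o$, since the nondegeneracy in \eqref{Theta} is uniform near $g_0$. Proposition \ref{P} applies. \qed

\section{Horseshoes for the Zipoy--Voorhees metrics}

We use the following theorem of Lerman \cite{Le}; see also \cite{GR,Ya}. Suppose that a saddle-center of an analytic Hamiltonian system with two degrees of freedom has a homoclinic orbit in an invariant symplectic surface. Suppose that the normal variational equation along this orbit has a nonzero reflection coefficient. Then all small Lyapunov periodic orbits have transverse homoclinic orbits in their energy levels.

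Expressing this coefficient through monodromy goes back to \cite{GR}. We continue the monodromy from unstable to stable circular orbits and evaluate it at the $2:3$ resonance.

\subsection{The monodromy}
In \eqref{ZV} put $x=\coth\psi$ and $y=\sin\theta$. Let $L=1$ and $\kappa=\delta^2-1$, and let a prime denote $d/d\psi$. Equation \eqref{red} becomes
$$\sinh^2\!\psi\;p_\psi^2+p_\theta^2=\frac{E^2e^{4\delta\psi}-\mu^2e^{2\delta\psi}-\sinh^2\!\psi/\cos^2\theta}{\sinh^2\!\psi\,(1+\cos^2\theta\,\sinh^2\!\psi)^{\kappa}} .$$
In a suitable time $s$, the equatorial motion and its normal variations satisfy
\begin{equation}\label{nve}
\psi_s^2=Q:=E^2e^{4\delta\psi}-\mu^2e^{2\delta\psi}-\sinh^2\!\psi,\qquad
(n\theta_s)_s+n\Bigl(1-\frac{\kappa Q}{\cosh^2\psi}\Bigr)\theta=0,
\end{equation}
where $n=\cosh^{-\kappa}\psi$. With $\eta=n^{1/2}\theta$ and $h=\frac\kappa2\tanh\psi$, the second equation reads
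\begin{equation}\label{eta}
Q\eta''+\tfrac12Q'\eta'+\bigl(1+\tfrac12Q'h-Q(h'+h^2)\bigr)\eta=0 .
\end{equation}
We also have
\begin{equation}\label{Z}
Q''-6\delta Q'+8\delta^2Q=-Z,\qquad Z=\frac{2(x^2-6\delta x+4\delta^2+1)}{x^2-1},\qquad Z''=4Z+16\delta^2 .
\end{equation}

Circular orbits are the double zeros $\psi_0$ of $Q$. The exponents of \eqref{eta} at $\psi_0$ are $\pm\nu$, where $\nu^2=2/Z(\psi_0)$. Let $\psi_+$ be the first positive zero of $Z$. It is simple, and it is the marginally stable orbit of Theorem \ref{T3}.

In the variable $\zeta=e^{2\delta\psi}$ we have $Q/\zeta=E^2\zeta-\mu^2-\varphi(\zeta)$, with $\varphi=\sinh^2\!\psi/\zeta$. So circular orbits correspond to tangents to the graph of $\varphi$. Here $\varphi(1)=\varphi_\zeta(1)=0$, and $\varphi_\zeta\to0$ at infinity. The second derivative of $\varphi$ has the sign of $Z$. Thus $\varphi$ is convex, then concave, and then possibly convex again.

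It follows that for $0<\psi_0<\psi_+$ we have $E^2,\mu^2>0$, and $Q$ has exactly one zero $\psi_1>\psi_0$, which is simple. This zero continues analytically as $\psi_0$ passes $\psi_+$. For $\psi_0$ slightly larger than $\psi_+$, it is the turning point $\psi_1<\psi_0$ of a small timelike homoclinic loop.

Let $\mathcal M$ be the monodromy of \eqref{eta} around the segment joining $\psi_0$ and $\psi_1$. Its trace is analytic in $\psi_0$, including at $\psi_+$. For $\psi_0\ne\psi_+$ we have $\mathcal M=\mathcal M_0\mathcal M_1$. The local monodromy $\mathcal M_1$ at $\psi_1$ is time reversal about the turning point, with eigenvalues $\pm1$.

On a homoclinic loop $\nu$ is imaginary, and the eigenvectors of $\mathcal M_0$ behave like $e^{\pm i|s|}$. In this basis the diagonal entries of $\mathcal M_1$ are $\pm\varrho$, where $\varrho$ is the reflection coefficient up to a nonzero factor. Hence $\operatorname{tr}\mathcal M=2i\varrho\sin2\pi\nu$. It suffices to find one $\psi_0<\psi_+$ with $\operatorname{tr}\mathcal M\ne0$.

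\subsection{Details at the resonance}
Take $\nu=\frac32$, so that $Z=\frac89$. This means
$$5x^2-54\delta x+36\delta^2+13=0,\qquad x=\tfrac15\bigl(27\delta+\sqrt{549\delta^2-65}\bigr).$$
Then $\mathcal M_0=-(1+\mathcal N)$, where $\mathcal N$ is nilpotent and annihilates the solution $\eta_+$ with exponent $\frac32$. So $\operatorname{tr}\mathcal M=-\operatorname{tr}(\mathcal N\mathcal M_1)$. This is nonzero provided that $\eta_+$ is not an eigenvector of $\mathcal M_1$ and $\mathcal N\ne0$.

On $(\psi_0,\psi_1)$ we have $0<-Q<\sinh^2\!\psi$, and $\kappa>-1$. Hence $1-\kappa Q/\cosh^2\psi>0$. In imaginary time, the solution of \eqref{nve} that decays at $\psi_0$ therefore reaches $\psi_1$ with nonzero value and nonzero derivative. It is neither even nor odd there, so $\eta_+$ is not an eigenvector.

To see that $\mathcal N\ne0$, put $\varpi=\psi-\psi_0$ and write
$$Q=-\tfrac49(\varpi^2+q_1\varpi^3+q_2\varpi^4+\dots),\qquad h=\sum h_j\varpi^j.$$
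By \eqref{Z} and the definition of $h$,
$$q_1=\frac{39\delta-5x}6,\quad q_2=\frac{127\delta^2-15\delta x+4}{12},\quad h_0=\frac\kappa{2x},\quad h_1=\frac\kappa2(1-x^{-2}),\quad h_2=-\frac{h_1}x .$$
After division by $-\frac49$, the coefficient of $\eta$ in \eqref{eta} is $-\frac94+\sum w_j\varpi^j$, where
$$w_1=h_0,\qquad w_2=\tfrac32q_1h_0-h_0^2,\qquad w_3=-h_2+\tfrac12q_1h_1+2q_2h_0-q_1h_0^2-2h_0h_1 .$$
A solution $\varpi^{-3/2}(1+k_1\varpi+k_2\varpi^2+\dots)$ must have $k_1=\frac34q_1+\frac12w_1$ and $k_2=\frac12w_1k_1+\frac38q_2+\frac12w_2$. It exists only if
$$\mathcal O:=(\tfrac12q_1+w_1)k_2+(w_2-\tfrac14q_2)k_1+w_3$$
vanishes. Substitution gives
\begin{align*}
12\,\mathcal O&=\tfrac{81}4q_1^2h_0+27q_2h_0-9h_0^3+6q_1h_1-24h_0h_1-12h_2\\
&=h_0\Bigl[\tfrac9{16}(1849\delta^2-180\delta x-49)-\tfrac94\kappa^2x^{-2}+(1-x^{-2})(24\delta^2+37-15\delta x)\Bigr].
\end{align*}
For $\delta\ge\frac23$ we have $x>6$ and $\delta x\ge10\delta^2-\frac4{15}$. So the square bracket is at most
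$$\tfrac9{16}(49\delta^2-1)+\tfrac{35}{36}(41-126\delta^2)<0 .$$
Since $h_0\ne0$ for $\delta\ne1$, a logarithm occurs and $\mathcal N\ne0$.

Therefore $\varrho\ne0$ for all $\psi_0>\psi_+$ close to $\psi_+$, and Lerman's theorem gives transverse homoclinic orbits. They persist for an open set of parameters. On each corresponding level they produce a horseshoe, near which every real-analytic integral is constant \cite{Mo2}. This proves Theorem \ref{T3}. \qed

\section{Conclusion}

Theorems \ref{T1} and \ref{T2} prove the conjecture that integrability characterizes Kerr in two settings: for reflection-symmetric metrics with an accessible ergosurface, and near any rotating Kerr metric. Neither theorem assumes anything about how the integral depends on the momenta.

Theorem \ref{T3} shows that the metric studied in \cite{KM} has chaotic bound geodesics. Killing tensors continue analytically, so on the region $x>1$ it also excludes additional polynomial integrals of every degree.

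The conjecture in its widest form, for an arbitrary asymptotically flat end with nothing known about the strong field, is not proved here. Proposition \ref{P} does hold in that generality, so what is missing is the involution $\sigma_\lambda$. We also do not exclude smooth integrals that are flat somewhere, for instance along a chaotic layer.

\end{document}
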